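\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tens}{\otimes}

\begin{document}

\title{Skew group algebras of path algebras\\and preprojective algebras: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Demonet's theorems describing, up to Morita equivalence, the skew group algebras of path algebras and of preprojective algebras. The equivalence is given by a single formula, and the preprojective relation is identified by taking a trace. Apart from linear algebra, only Maschke's theorem and Schur's lemma are used.
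\end{abstract}

\maketitle

\section{Introduction and main results} \label{intro}

Fix an algebraically closed field $k$ and a finite group $G$ whose order is invertible in $k$. Groups act on the right, and actions are written as exponents. When $G$ acts on a $k$-algebra $\Lambda$, the skew group algebra is $\Lambda G = \bigoplus_{g \in G} \Lambda g$, with the rule $g^{-1} \lambda g = \lambda^g$. Putting $z^g = g^{-1} z$, we regard a left $\Lambda G$-module as a left $\Lambda$-module $V$ which is also a representation of $G$, subject to
\begin{equation} \label{compat}
 (\lambda z)^g = \lambda^g z^g \qquad (\lambda \in \Lambda,\ z \in V,\ g \in G).
\end{equation}
We write $\Mod \Lambda$ for the category of all left $\Lambda$-modules. Every equivalence below restricts to the finite-dimensional modules, as its formula shows, and to the finitely generated ones, as any Morita equivalence does.

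Let $Q = (I, A)$ be a finite quiver; loops, cycles and multiple arrows are allowed. Let $M \subset kQ$ be the span of the arrows, and $M_{pq} = e_q M e_p$ the span of those from $p$ to $q$. Call an action of $G$ on the algebra $kQ$ \emph{linear} if it permutes the idempotents $e_p$ and preserves $M$. Such an action need not permute the arrows.

To a linear action, Demonet \cite{De10} attaches the following quiver $Q_G$. Write $G_p$ and $O_p$ for the stabilizer and the orbit of $p \in I$. Choose a transversal $\tilde I$ for the orbits in $I$ and, for $i, j \in \tilde I$, a transversal $F_{ij}$ for the orbits in $O_i \times O_j$. For $p \in O_i$, choose $\kappa_p \in G$ with $i^{\kappa_p} = p$. A representation $\rho$ of $G_i$ then gives a representation $\rho_p$ of $G_p$ on the same space, where $g$ acts as $\kappa_p g \kappa_p^{-1}$. The vertex set of $Q_G$ is
$$I_G = \{(i, \rho) \mid i \in \tilde I,\ \rho \in \irr(G_i)\},$$
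where $\irr(G_i)$ lists the irreducible representations of $G_i$ up to isomorphism. The number of arrows from $(i, \rho)$ to $(j, \sigma)$ is the dimension of
\begin{equation} \label{arrows}
 \bigoplus_{(p,q) \in F_{ij}} \Hom_{G_p \cap G_q}(\rho_p,\ \sigma_q \tens M_{pq}).
\end{equation}

The four statements that follow are due to Demonet \cite{De10}; our contribution is the proof.

\begin{thm} \label{th1}
 For every linear action of $G$ on $kQ$, the categories $\Mod k(Q_G)$ and $\Mod (kQ)G$ are equivalent.
\end{thm}

The case of a cyclic group goes back to Reiten and Riedtmann \cite[\S 2]{ReRi85}.

The double $\overline Q$ of $Q$ has an additional arrow $\alpha^* : q \to p$ for each arrow $\alpha : p \to q$ of $Q$. The preprojective algebra is $\Lambda_Q = k\overline Q/(r)$, where $r = \sum_{\alpha \in A} (\alpha \alpha^* - \alpha^* \alpha)$.

\begin{thm} \label{th2}
 For every linear action of $G$ on $k\overline Q$ fixing $r$, there is a quiver $Q'$ such that $(\overline Q)_G \simeq \overline{Q'}$ and $\Mod \Lambda_{Q'} \simeq \Mod \Lambda_Q G$.
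\end{thm}

When the action comes from $kQ$, there is a preferred choice of $Q'$.

\begin{cor} \label{c1}
 A linear action of $G$ on $kQ$ extends naturally to a linear action on $k\overline Q$ fixing $r$. For this action, $(\overline Q)_G \simeq \overline{Q_G}$ and $\Mod \Lambda_{Q_G} \simeq \Mod \Lambda_Q G$.
\end{cor}

\begin{cor} \label{c2}
 Let $k = \C$, let $Q$ consist of one vertex and one loop $\alpha$, and let $G$ be a finite subgroup of $\SL(\C\alpha \oplus \C\alpha^*)$. Then $(\overline Q)_G$ is the double of an orientation $Q'$ of the affine Dynkin diagram that the McKay correspondence assigns to $G$, and $\Mod \Lambda_{Q'} \simeq \Mod \C[\alpha, \alpha^*]G$.
\end{cor}

For earlier proofs of corollary \ref{c2}, see \cite[proof of proposition 2.13]{ReVa89} and \cite[theorem 0.1]{CrHo98}.

The proof in \cite{De10} rewrites $(kQ)G$ as a tensor algebra over the skew group algebra of $k^I$. It then makes two Morita reductions by idempotents, the first taken from \cite{ReRi85}, and computes the remaining bimodule through a chain of isomorphisms ending with Frobenius reciprocity. For theorem \ref{th2}, it extends a symplectic form to the bimodule generating this tensor algebra, and follows the associated quadratic element through the reductions. Le Meur \cite{LM18} makes the reduced algebra explicit by means of a monoidal category of bimodules. Chen and Wang \cite{ChWa24} treat the passage from an algebra to its preprojective algebra homologically.

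Here we need no tensor algebra, no Morita reduction and no bimodule computation. Let $S$ be the sum of the simple $G$-equivariant vector bundles on the finite set $I$, one from each isomorphism class. We take as arrows of $Q_G$ a basis of the space of \emph{equivariant representations of $Q$ on $S$}. An arrow $a$ of $Q_G$ can then be evaluated on an arrow $\alpha$ of $Q$, and the equivalence sends a representation $X$ of $Q_G$ to the module in which
$$\alpha \quad \text{acts as} \quad \sum_a a(\alpha) \tens X_a.$$
Any basis compatible with the decomposition of $S$ proves theorem \ref{th1}. A symplectic one proves theorem \ref{th2}.

For a quiver with one vertex, splitting an equivariant map into isotypic blocks is the classical way to obtain the McKay quiver: see Kronheimer \cite{Kr89}, Lusztig \cite[\S 2]{Lu92}, and Greene, Lazaroiu and Raugas \cite[\S 2]{GLR99}. For subgroups of $\SL_2(\C)$, Paegelow \cite[\S 2]{Pa24} compares the trace forms and moment maps on the two sides. We borrow this method and show that it gives the general theorems. Related decompositions are used by Henderson and Licata \cite{HeLi14} for a diagram automorphism, and by Li \cite{Li11} for EI categories. The idea of extracting $Q'$ from a symplectic form is already in \cite{De10}.

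\section{An example} \label{ex}

This section is not needed for the proofs. Let $k = \C$ and let $Q$ be the quiver of type $D_4$ with arrows $\alpha_p : p \to 0$ for $p = 1, 2, 3$, permuted by $G = \mathfrak S_3$. Take $\tilde I = \{0, 1\}$. The group $G_1$ is generated by $s = (2\,3)$ and has two characters $+$ and $-$. The group $G_0 = G$ has irreducible representations $\mathbf 1$, $\tau$ and $\varepsilon$, whose restrictions to $G_1$ are $(+)$, $(+) \oplus (-)$ and $(-)$. So $Q_G$ is of type $A_5$:
$$\mathbf 1 \xleftarrow{\ a\ } (+) \xrightarrow{\ b\ } \tau \xleftarrow{\ c\ } (-) \xrightarrow{\ d\ } \varepsilon.$$

Given a representation $X$ of $\overline{Q_G}$, form the representations
$$V(0) = X_{\mathbf 1} \oplus (\tau \tens X_\tau) \oplus (\varepsilon \tens X_\varepsilon) \quad \text{and} \quad V(1) = X_+ \oplus X_-$$
of $G_0$ and $G_1$, where $s$ acts on $X_\pm$ by $\pm 1$. Split $\tau$ into the two eigenlines of $s$, so that $s$ acts on the four resulting summands of $V(0)$ by $1, 1, -1, -1$. Writing $a$ for $X_a$, and so on, put
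$$\alpha_1 = \begin{pmatrix} a & 0 \\ b & 0 \\ 0 & c \\ 0 & d \end{pmatrix}, \qquad
\alpha_1^* = \frac13 \begin{pmatrix} a^* & b^* & 0 & 0 \\ 0 & 0 & c^* & d^* \end{pmatrix}.$$
These maps commute with $s$, so transporting them by $G$ to the other two branches defines a $(k\overline Q)G$-module $V$.

On $V(1)$, the element $r$ acts as $-\alpha_1^* \alpha_1$. On $V(0)$, it acts as three times the average of the $G$-conjugates of $\alpha_1 \alpha_1^*$. Averaging kills the blocks between distinct isotypic components and replaces a rank one projection of $\tau$ by $\frac12 \id_\tau$. The five components of $r$ are therefore
$$aa^*, \quad -\tfrac13(a^*a + b^*b), \quad \tfrac12(bb^* + cc^*), \quad -\tfrac13(c^*c + d^*d), \quad dd^*.$$
These are the preprojective relations of $Q_G$, divided by $1, 3, 2, 3, 1$. Formula \eqref{relation} below explains the denominators: they are the dimensions of the five simple bundles.

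\section{Proofs of the main results} \label{proofs}

\subsection{Proof of theorem \ref{th1}} \label{prth1}

By a \emph{bundle} we mean a graded vector space $V = \bigoplus_{p \in I} V(p)$ with an action of $G$ such that $V(p)^g = V(p^g)$. Morphisms of bundles are the graded equivariant linear maps. By \eqref{compat}, a $(kQ)G$-module is a bundle together with an equivariant action of the arrows. We describe these two pieces of data in turn.

\smallskip
\emph{The vertices.} Over an orbit $O_i$, a bundle is the direct sum of the translates $V(i)^{\kappa_p}$. It is thus induced from the representation $V(i)$ of $G_i$, and a $G_i$-map between the fibres at $i$ of two bundles extends uniquely over $O_i$. Hence bundles are equivalent to families of representations of the groups $G_i$, for $i \in \tilde I$. For $u = (i, \rho) \in I_G$, let $S_u = \rho^* \tens_{k[G_i]} k[G]$ be the bundle corresponding to the dual of $\rho$. Its fibre is $\rho^* \tens \kappa_p \simeq \rho_p^*$ at $p \in O_i$, and zero elsewhere. By Maschke's theorem, every bundle is isomorphic to
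$$\Phi X = \bigoplus_{u \in I_G} S_u \tens X_u$$
for some family of vector spaces $X = (X_u)$. By Schur's lemma, the morphisms of bundles $\Phi X \to \Phi Y$ are exactly the maps $\Phi f = \bigoplus_u \id \tens f_u$ with $f_u \in \Hom_k(X_u, Y_u)$.

\smallskip
\emph{The arrows.} The $kQ$-module structures on a bundle $V$ with $e_p V = V(p)$ form the vector space
$$\Rep(V) = \bigoplus_{p, q \in I} \Hom_k\bigl(M_{pq}, \Hom_k(V(p), V(q))\bigr),$$
whose elements we view as linear maps $x : M \to \End_k(V)$. The group acts on $\End_k(V)$ by conjugation, $\varphi^g(z^g) = \varphi(z)^g$, and on $\Rep(V)$ by $x^g(m^g) = x(m)^g$. It suffices to check \eqref{compat} on generators of $kQ$, so it holds if and only if $x \in \Rep(V)^G$.

Put $S = \bigoplus_u S_u$ and $W = \Rep(S)$. Then $W = \bigoplus_{u,v} W_{uv}$, where the $G$-stable subspace $W_{uv}$ consists of the maps with values in $\Hom_k(S_u, S_v)$. For $u = (i, \rho)$ and $v = (j, \sigma)$,
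$$W_{uv} = \bigoplus_{(p,q) \in O_i \times O_j} M_{pq}^* \tens \rho_p \tens \sigma_q^* = \bigoplus_{(p,q) \in O_i \times O_j} L_{pq}^*, \qquad L_{pq} = \Hom_k(\rho_p, \sigma_q \tens M_{pq}).$$
The group permutes these summands as it permutes the pairs $(p,q)$. An invariant element is therefore determined by its components in $F_{ij}$, and the only condition on such a component is to be fixed by the stabilizer $G_p \cap G_q$. By Maschke's theorem, the invariants of $L_{pq}^*$ are dual to those of $L_{pq}$. So $W_{uv}^G$ is dual to the space \eqref{arrows}, and \emph{we may take any basis of $W_{uv}^G$ as the set of arrows of $Q_G$ from $u$ to $v$}.

\smallskip
\emph{The equivalence.} As $M$ and $S$ are finite-dimensional,
$$\Rep(\Phi X) = \bigoplus_{u,v} W_{uv} \tens \Hom_k(X_u, X_v),$$
with $G$ acting on the first factors only. Hence the invariant elements are exactly the maps
\begin{equation} \label{functor}
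 m \longmapsto \sum_{a} a(m) \tens X_a,
\end{equation}
where $a : u \to v$ runs over the arrows of $Q_G$, and the linear maps $X_a : X_u \to X_v$ are arbitrary. Thus each representation $X$ of $Q_G$ makes $\Phi X$ a $(kQ)G$-module, and every module is isomorphic to one of these.

Given two representations $X$ and $Y$, a morphism of bundles $\Phi f$ commutes with the actions \eqref{functor} if and only if $\sum_{a : u \to v} a \tens (f_v X_a - Y_a f_u) = 0$ for all $u, v$. The arrows $a$ being linearly independent, this says that $f$ is a morphism of representations. So $\Phi$ is fully faithful and essentially surjective. \qed

\begin{rem}
 Infinitely many arrows could be allowed. The $(u,v)$ block of $\Rep(\Phi X)$ is in any case the sum of the spaces $\Hom_k(L_{pq}, \Hom_k(X_u, X_v))$. Restriction to $F_{ij}$ identifies its invariants with the linear maps from \eqref{arrows} to $\Hom_k(X_u, X_v)$, naturally in each of $X_u$ and $X_v$. This is again one linear map for each arrow of $Q_G$.
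\end{rem}

\subsection{Proof of theorem \ref{th2}} \label{prth2}

Apply section \ref{prth1} to $\overline Q$, so that $M$ now includes the arrows $\alpha^*$. The $\Lambda_Q G$-modules are the $(k\overline Q)G$-modules annihilated by $r$, so our task is to compute the action of $r$ on $\Phi X$. For $x, y \in W$, put
$$\mu(x, y) = \sum_{\alpha \in A} \bigl(x(\alpha) y(\alpha^*) - x(\alpha^*) y(\alpha)\bigr), \qquad \omega(x, y) = \tr \mu(x, y).$$
The endomorphism $\mu(x,y)$ of $S$ is graded. It is the value at $r$ of the linear map $mm' \mapsto x(m) y(m')$ on the span of the paths of length two; this map is well defined because $x(m)y(m') = 0$ for non-composable arrows. Evaluating the corresponding map for $(x^g, y^g)$ at $r = r^g$ gives
\begin{equation} \label{equiv}
 \mu(x^g, y^g) = \mu(x, y)^g.
\end{equation}

\smallskip
\emph{The quiver $Q'$.} The form $\omega$ is alternating in every characteristic, since commutators have trace zero. It is non-degenerate on $W$, since the trace pairs $\Hom_k(S(p), S(q))$ perfectly with $\Hom_k(S(q), S(p))$. It is $G$-invariant by \eqref{equiv}. It remains non-degenerate on $W^G$, because for $x \in W^G$ the value $\omega(x, y)$ is unchanged when $y$ is replaced by its average over $G$.

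Only diagonal blocks contribute to a trace, so $W_{uv}$ is orthogonal to every block other than $W_{vu}$. Hence $\omega$ pairs $W_{uv}^G$ perfectly with $W_{vu}^G$. Choose dual bases of these two spaces for each unordered pair $u \neq v$, and a symplectic basis of each $W_{uu}^G$. With this choice, the arrows of $(\overline Q)_G$ come in pairs $a : u \to v$, $a^* : v \to u$ such that
$$\omega(a, a^*) = 1 = -\omega(a^*, a),$$
all other values of $\omega$ on two arrows being zero. The unstarred arrows form a quiver $Q'$ with $\overline{Q'} = (\overline Q)_G$.

\smallskip
\emph{The relation.} The integer $\dim S_v$ is non-zero in $k$: if we average a graded endomorphism of $S_v$ of trace $1$, we obtain by Schur's lemma a scalar endomorphism of trace $1$. Now let $c : w \to u$ and $b : u \to v$ be arrows of $\overline{Q'}$. By \eqref{equiv}, $\mu(b, c)$ is a morphism of bundles $S_w \to S_v$. It is therefore zero if $w \neq v$. If $w = v$ it is a scalar, and taking its trace shows that this scalar is $\omega(b, c)/\dim S_v$. By \eqref{functor}, the element $r$ acts on $\Phi X$ as
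\begin{equation} \label{relation}
 \sum_{b, c} \mu(b, c) \tens X_b X_c = \bigoplus_{v \in I_G} \frac{\id_{S_v}}{\dim S_v} \tens \Bigl( \sum_{a \text{ ending at } v} X_a X_{a^*} - \sum_{a \text{ starting at } v} X_{a^*} X_a \Bigr),
\end{equation}
where $(b,c)$ runs over the composable pairs of arrows of $\overline{Q'}$, and $a$ over the arrows of $Q'$. The bracket is the preprojective relation of $Q'$ at $v$. So $r$ annihilates $\Phi X$ if and only if $X$ is a $\Lambda_{Q'}$-module, and $\Phi$ restricts to the required equivalence. \qed

\subsection{Proof of corollary \ref{c1}}

Let $M$ again be the span of the arrows of $Q$. Regard $(\alpha^*)_{\alpha \in A}$ as the basis of $M^*$ dual to $A$, and give $M^*$ the dual action. Since $(M_{pq}^*)^g = M_{p^g q^g}^*$, this defines a linear action on $k\overline Q$. It fixes the canonical tensors $\sum \alpha \tens \alpha^*$ and $\sum \alpha^* \tens \alpha$, and hence fixes $r$.

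In section \ref{prth2}, we then have $W = W^+ \oplus W^-$, where the elements of $W^+$ vanish on $M^*$ and those of $W^-$ vanish on $M$. Both summands are $G$-stable, isotropic and compatible with the blocks. So $\omega$ pairs $(W^+_{uv})^G$ perfectly with $(W^-_{vu})^G$, and we may take the arrows $a$ to be a basis of the first space and the arrows $a^*$ to be the dual basis of the second. As $W^+$ is the space attached to $Q$ in section \ref{prth1}, this gives $Q' = Q_G$. \qed

\subsection{Proof of corollary \ref{c2}}

Here $\Lambda_Q = \C[\alpha, \alpha^*]$ and $r^g = \det(g)\, r = r$, so theorem \ref{th2} applies. By \eqref{arrows}, the quiver $\overline{Q'}$ has $\dim \Hom_G(\rho, \sigma \tens (\C\alpha \oplus \C\alpha^*))$ arrows from $\rho$ to $\sigma$. The graph underlying $Q'$ is thus, by definition, the McKay graph of $G$, which is the diagram assigned to $G$ in \cite{Mc80}. \qed

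\end{document}
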